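\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal L}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\st}[1]{\bigbreak\noindent\textbf{#1.}}
\newcommand{\pf}{\smallbreak\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medbreak}

\begin{document}\parskip3pt
\title{\bf Conformally Einstein metrics on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract.} We determine, in every dimension, the homogeneous Riemannian metrics that are locally conformally Einstein but are not Einstein or products of Einstein metrics. As an application, we find all possible orders of volume growth of a Ricci-flat end that has quadratic curvature decay and is asymptotic to a half-line.

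\subsection*{Introduction}

Let $(M,g)$ be a homogeneous Riemannian manifold of dimension $n+1\ge4$. The metric is \textit{locally conformally Einstein} if, near each point, some metric $e^{2f}g$ is Einstein. The Einstein metric need not be homogeneous or complete.

De Smedt and Salamon \cite{DS} showed that, up to homothety, four-dimensional Lie groups carry just two left-invariant metrics with $W^+=0$ and $W^-\ne0$. Both live on extensions of the Heisenberg group, and both are conformally Einstein. One is the complex hyperbolic metric. The other is conformal to the hyperk\"ahler metric
\[ v(dv^2+dx^2+dy^2)+v^{-1}\big(du+\tfrac12(x\,dy-y\,dx)\big)^2,\tag{$*$}\]
which is now familiar as the model at infinity for gravitational instantons with volume growth of order $4/3$ \cite{Hein,SZ}. In this paper we find all the analogues of $(*)$ in higher dimensions. There are finitely many in each dimension, and their exponents are always integers. Together with the Kasner metrics, they account for all homogeneous conformally Einstein metrics other than the obvious ones. They also govern the volume growth of Ricci-flat ends that need have no symmetry.

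Homogeneous conformally Einstein metrics were classified in dimension four in \cite{CGGGV}. In general, Petersen and Wylie \cite{PW} reduced the problem to one-dimensional extensions of homogeneous spaces, and our task is to decide which extensions occur. Examples with special holonomy appear in \cite{GLPS,CF}. The related equation for the base of an Einstein warped product is linked to Ricci solitons in \cite{HPW,Laf}. We have nothing to add on homogeneous Einstein metrics themselves, for which see \cite{BL}.

The proof has two main ingredients. A Liouville argument on the incomplete Ricci-flat manifold disposes of semisimple groups, and leaves an equation on a nilpotent Lie algebra. A Casimir inequality then shows that this equation is solvable whenever a simple necessary condition holds.

\subsection*{1. Summary of results}

Let $N$ be a simply-connected nilpotent Lie group whose Lie algebra $\n$ has dimension $n\ge3$. Suppose that $(e_i)$ is a basis of $\n$, with dual basis $(e^i)$, and that $e_i\mapsto(1-p_i)e_i$ is a derivation. Consider the metric
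\[ \tilde g=dt^2+\sum_{i=1}^n t^{2p_i}\,e^i\otimes e^i \tag{1.1}\]
on $(0,\infty)\times N$. Then $t^{-2}\tilde g$ is a left-invariant metric on the solvable group $\R\ltimes N$ defined by the derivation. If $\n$ is abelian and
\[ \textstyle\sum p_i=\sum p_i^2=1,\tag{1.2}\]
then $\tilde g$ is a Ricci-flat \textit{Kasner metric}.

We call a non-abelian nilpotent Lie algebra \textit{admissible} if it has a derivation $D$, diagonalizable over $\R$, with $\tr\,(I-D)^2<1$.

\st{1.3 Theorem} A non-abelian nilpotent Lie algebra $\n$ gives rise to a Ricci-flat metric (1.1) if and only if it is admissible. This metric is unique up to isometry, and after a change of variable and a rescaling of each $e^i$ it becomes
\[ v^m dv^2+\sum_{i=1}^n v^{m_i}\,e^i\otimes e^i,\qquad m_i\in\Z,\quad m=\textstyle\sum m_i>0.\tag{1.4}\]
There are finitely many admissible algebras of each dimension. Up to abelian summands, the admissible algebras of all dimensions are the Heisenberg algebras, the non-abelian nilpotent algebras with an abelian ideal of codimension one, and finitely many others.\medbreak

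We call $m$ the \textit{index} of $\n$. The metric $(*)$ has index 1. We do not enumerate the exceptional algebras, but all cases with $n\le5$ are tabulated in \S2.

\st{1.5 Theorem} A simply-connected homogeneous Riemannian manifold of dimension $n+1\ge4$ is locally conformally Einstein if and only if it is homothetic to one of the following:

\noindent(i) a homogeneous Einstein manifold;

\noindent(ii) a product $M_1^k\times M_2^l$ with $k,l\ge1$, where $M_1$ has constant curvature $\kappa=\pm1$ (a line if $k=1$), and $M_2$ is homogeneous with $\Ric=-\kappa(l-1)I$;

\noindent(iii) $(\R\ltimes\R^n,\,t^{-2}\tilde g)$, where $\tilde g$ is a Kasner metric;

\noindent(iv) $(\R\ltimes N,\,t^{-2}\tilde g)$, where $\tilde g$ is the Ricci-flat metric of an admissible algebra.\medbreak

This also describes the simply-connected Einstein manifolds with $W\ne0$ whose conformal group is transitive, since multiplying the metric by $|W|$ makes it homogeneous. Our last result assumes no symmetry.

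\st{1.6 Theorem} Let $X$ be a connected Ricci-flat manifold of dimension $n+1\ge4$, complete as a metric space, with compact (possibly empty) boundary. Let $r$ be the distance from a point $o$. Suppose that the curvature is $O(r^{-2})$, and that $(X,R^{-1}\mathrm{dist},o)$ converges to $([0,\infty),0)$ in the pointed Gromov--Hausdorff sense as $R\to\infty$. Then
\[ \lim_{R\to\infty}\frac{\log\vol\{r\le R\}}{\log R}\]
exists. It equals $1$, $2$, or $2-\frac2{m+2}$, where $m$ is the index of an admissible algebra of dimension $n$. All these values occur.\medbreak

For example, the possible orders of growth are
\[\begin{array}{ll}
1,\ \frac43,\ 2&\text{in dimension 4},\\[4pt]
1,\ \frac43,\ \frac53,\ 2&\text{in dimension 5},\\[4pt]
1,\ \frac43,\ \frac32,\ \frac53,\ \frac{12}7,\ \frac{11}6,\ \frac{21}{11},\ 2\quad&\text{in dimension 6}.
\end{array}\]
Our examples have boundary, and we do not determine which values occur without one. In dimension four, the hyperk\"ahler case is contained in the classification of Sun and Zhang \cite{SZ}, and Ricci-flat collapse is studied by Lott \cite{Lo2}.

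\subsection*{2. Admissible Lie algebras}

Consider a metric $dt^2+h_t$ whose level sets have shape operator $L=\frac12h_t^{-1}h_t'$ and mean curvature $H=\tr L$, with $H$ depending only on $t$. It is Ricci-flat if and only if
\[ L'+HL=\Ric(h_t),\qquad H'+|L|^2=0,\qquad \operatorname{div}L=0.\tag{2.1}\]

For (1.1), put $p=\mathrm{diag}(p_i)$ and $P=\tr p$, so that $L=p/t$. Up to sign, $(\operatorname{div}p)(x)=\tr(p\ad x)$. This vanishes because $p$ preserves the lower central series and $\ad x$ maps each term into the next. Moreover $h_t$ differs from $t^2h_1$ by the automorphism $t^{p-I}$. Hence (1.1) is Ricci-flat if and only if the inner product $h_1$ satisfies
\[ \Ric=(P-1)p,\qquad \tr p^2=P.\tag{2.2}\]

Following Lauret \cite{Lau}, we fix the inner product and vary the bracket. Let $V=\Lambda^2(\R^n)^*\otimes\R^n$, with $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$. The algebra $\gl_n$ acts by
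\[ (E\cdot\mu)(x,y)=E\mu(x,y)-\mu(Ex,y)-\mu(x,Ey).\]
Define a symmetric matrix $\Phi(\mu)$ and a number $F(\mu)$ by
\[ \tr(\Phi(\mu)E)=\langle E\cdot\mu,\mu\rangle,\qquad F(\mu)=|\Phi(\mu)|^2/|\mu|^4.\tag{2.3}\]
If $\mu$ is a nilpotent Lie bracket, then $\Ric=\frac14\Phi(\mu)$ and $\scal=-\frac14|\mu|^2$. For non-abelian $\n$, let $B(\n)$ be the infimum of $F$ on the $GL_n$-orbit of its bracket.

\st{2.4 Lemma} Let $\lambda\in V$ be a unit vector.

\noindent(i) If $w\perp\gl_n\cdot\lambda$, then $\langle\Phi(\lambda)\cdot w,w\rangle\le|w|^2$.

\noindent(ii) If $F(\lambda)>1$, then every orbit passing close enough to $\lambda$ contains either $\lambda$ or a point at which $F<F(\lambda)$.

\pf Let $\Omega=\sum E_{ij}\otimes E_{ji}$ act on $V\otimes V$. We claim that $\Omega\le1$ on $\Lambda^2V$. Write $V=V_0\oplus V_1$, where $V_0$ consists of the trace-free brackets. The summands are irreducible, with highest weights
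\[ \omega_0=\eps_1-\eps_{n-1}-\eps_n,\qquad\omega_1=-\eps_n.\]
On a component of $V_a\otimes V_b$ with highest weight $\gamma$, the operator $\Omega$ equals $\frac12(c(\gamma)-c(\omega_a)-c(\omega_b))$. Here $c(\gamma)=\gamma\cdot(\gamma+2\rho)$ is the Casimir eigenvalue, which is increasing for the usual order on dominant weights.

It follows that $\Omega\le\omega_a\cdot\omega_1=1$ on $V_a\otimes V_1$. Every weight of $\Lambda^2V_0$ is at most $2\omega_0-\alpha$, for some simple root $\alpha$ with $\omega_0\cdot\alpha\ge1$. The weight $2\omega_0-\alpha$ is dominant, and gives the bound $|\omega_0|^2-2\omega_0\cdot\alpha\le1$. This proves the claim.

Apply the claim to $\lambda\otimes w-w\otimes\lambda$. The cross terms vanish, and we obtain $\tr(\Phi(\lambda)\Phi(w))\le|w|^2$, which is (i).

For such $w$ we have $\Phi(\lambda+w)=\Phi(\lambda)+\Phi(w)$, so
\[ F(\lambda+w)\le F(\lambda)-2(F(\lambda)-1)|w|^2+O(|w|^4).\]
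By the implicit function theorem, every orbit passing near $\lambda$ contains a point $\lambda+w$ with $w$ small and orthogonal to $\gl_n\cdot\lambda$. This gives (ii).\qed

\st{2.5 Proposition} For a non-abelian nilpotent Lie algebra $\n$, the following are equivalent: (a) $\n$ is admissible; (b) $B(\n)>1$; (c) $\n$ has an inner product and a symmetric derivation $I-p$ satisfying (2.2). The solution in (c) is unique up to automorphism, it minimizes $F$, and $P=1/B(\n)$.

\pf Assume (a), and let $1-p_1\le\dots\le1-p_n$ be the eigenvalues of $D$. Given any inner product, orthonormalize an eigenbasis starting from the last vector. In the new basis, the structure constant $c_{ij}^k$ vanishes unless $p_i+p_j-p_k\ge1$. Therefore
\[ -\tr\big(\Phi(\mu)\,\mathrm{diag}(p_i)\big)=\sum(c_{ij}^k)^2(p_i+p_j-p_k)\ge|\mu|^2.\]
The Cauchy--Schwarz inequality gives $F(\mu)\ge1/\sum p_i^2$, whence (b).

Assume (b), and write $B=B(\n)$. Choose a unit vector $\lambda$ in the closure of the orbit with $F(\lambda)=B$. By {\bf2.4}(ii), $\lambda$ lies in the orbit itself. The gradient of $F$ at $\lambda$ is $4(\Phi(\lambda)+BI)\cdot\lambda$. It is tangent to the orbit, so it vanishes. Thus $I-p$ is a derivation, where $p=-\Phi(\lambda)/B$. We have $\tr p=\tr p^2=1/B<1$ and $\Ric=-\frac14Bp$. Rescaling the inner product gives (c).

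Assume (c). Then $P(P-1)=\scal<0$, so $\tr p^2=P<1$, which is (a). Also $F=|\Ric|^2/\scal^2=1/P$, and this is the minimum of $F$ by the first paragraph. A solution of (2.2) is a nilsoliton, so it is unique up to automorphism and scale \cite{Lau}. The equation $\scal=P(P-1)$ fixes the scale.\qed

The derivation $I-p$ is the pre-Einstein derivation of Nikolayevsky \cite{Nik}, and can be computed by linear algebra.

\st{2.6 Proposition} There are finitely many admissible algebras of each dimension, and they are as described in the last sentence of {\bf1.3}.

\pf Consider the nilpotent unit brackets in $V$ that are critical points of $F$ with $F>1$. In an eigenbasis, the vector $(p_i)$ lies in the span of the vectors $\eps_i+\eps_j-\eps_k$ with $c_{ij}^k\ne0$, and has scalar product 1 with each of them. It is therefore determined by this set of triples, so $F$ takes finitely many values. The brackets with a given value form a compact set, and each minimizes $F$ on its orbit. By {\bf2.4}(ii), the isomorphism class is locally constant on this set. This proves the first assertion.

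A Heisenberg algebra is admissible: take $(p_i)=(\delta,\dots,\delta,2\delta-1)$ with $\delta>0$ small. If $\n=\R e_1\ltimes\R^{n-1}$, take $p_1=1-\delta$, and the values $0,-\delta,-2\delta,\dots$ along each Jordan chain of $\ad e_1$. On an abelian summand take $p=0$.

Conversely, consider a solution of (2.2). The central vectors orthogonal to $[\n,\n]$ form an abelian summand on which $p=0$, and we discard it. If $c_{ij}^k\ne0$, then $p_i+p_j-p_k=1$. Since $\sum p_l^2<1$, the three indices are distinct, and $p_i^2+p_j^2+p_k^2\ge\frac13$.

Suppose that some $p_l^2\ge\frac23$. Then $l$ belongs to every such triple. The bound $\sum p_i^2<1$ forces it to be a lower index if $p_l>0$, and the upper index if $p_l<0$. In the first case $\n$ has an abelian ideal of codimension one. In the second it is a Heisenberg algebra.

Otherwise every $|p_l|<0.82$, so each triple contains at least two indices with $|p_l|>0.09$. The corresponding eigenvectors span a space $U$ of dimension at most 123. If $z\perp U$, and the bilinear forms $\langle[z,x],y\rangle$ and $\langle[x,y],z\rangle$ vanish on $U$, then $z$ lies in the discarded summand. Hence $n\le123+2\cdot123^2$, which leaves finitely many algebras.\qed

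To prove integrality we use the Kac--Moody algebra that appears in the study of cosmological singularities \cite{DHJN}.

\st{2.7 Proposition} For a non-abelian solution of (2.2), the numbers $m_i=2p_i/(1-P)$ are integers.

\pf Give $\R^n$ the non-degenerate form $(x,y)=x\cdot y-(\sum x_i)(\sum y_i)$. The vectors
\[ \alpha_0=-\omega_0,\qquad\alpha_i=\eps_i-\eps_{i+1}\quad(1\le i<n)\]
form a basis of $\Z^n$, and $(\alpha_i,\alpha_j)$ is a symmetric generalized Cartan matrix. Let $\mathfrak G=\bigoplus\mathfrak G_j$ be its split real Kac--Moody algebra, graded by the coefficient of $\alpha_0$. Then $\mathfrak G_0\cong\gl_n$, and $\mathfrak G_{-1}$ is the irreducible module $V_0$ of highest weight $\omega_0$.

Let $x\mapsto x^*$ be the anti-involution that interchanges the Chevalley generators and fixes the Cartan subalgebra. We use two facts from \cite[Theorem 11.7]{Kac}. The form $(x,y^*)$ is positive definite on root spaces. An irreducible module with dominant integral highest weight has a positive definite inner product for which $x^*$ is the adjoint of $x$.

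The bracket $\mu$ of $\n$ is trace-free, so it defines an element $y\in\mathfrak G_{-1}$. For $E\in\gl_n$, the number $([y^*,y],E)=-(y^*,[E,y])$ is a fixed positive multiple of $-\langle E\cdot\mu,\mu\rangle$, and hence of $\tr(pE)$. So $h=[y^*,y]$ lies in the Cartan subalgebra, which we identify with $\R^n$ using $(\ ,\ )$, and it is a positive multiple of $(p_i)$. Rescale $y$ so that $h=(m_i)$.

The roots $\gamma=\eps_i+\eps_j-\eps_k$ that occur in $y^*$ satisfy $(\gamma,(p_i))=1-P$, so $(\gamma,h)=2$. Thus $y^*,h,y$ is an $\mathfrak{sl}_2$-triple. Let $u$ be a unit highest weight vector for a fundamental weight $\Lambda_j$, and put $l=\Lambda_j(h)$. Then
\[ 0\le|y^su|^2=s!\;l(l-1)\cdots(l-s+1)\qquad\text{for all }s\ge1,\]
so $l$ is an integer. But $l$ is the coefficient of $\alpha_j$ in $h$. Hence $h\in\Z^n$.\qed

With $m=\sum m_i$, we obtain
\[ P=\frac m{m+2},\qquad p_i=\frac{m_i}{m+2}.\tag{2.8}\]
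The substitution $t=\frac2{m+2}v^{(m+2)/2}$ gives (1.4), and completes the proof of {\bf1.3}.

Every non-abelian nilpotent algebra with $n\le5$ is admissible. The table omits abelian summands, on which $m_i=0$.
\[\begin{array}{|l|l|c|}\hline
(de^1,\dots,de^n)&(m_1,\dots,m_n)&m\\\hline
(0,0,e^{12})&(1,1,-1)&1\\
(0,0,e^{12},e^{13})&(4,2,0,-2)&4\\
(0,0,0,0,e^{12}+e^{34})&(1,1,1,1,-2)&2\\
(0,0,0,e^{12},e^{13})&(2,1,1,-1,-1)&2\\
(0,0,0,e^{12},e^{14}+e^{23})&(4,3,1,0,-3)&5\\
(0,0,e^{12},e^{13},e^{14})&(10,3,1,-1,-3)&10\\
(0,0,e^{12},e^{13},e^{23})&(7,7,2,-3,-3)&10\\
(0,0,e^{12},e^{13},e^{14}+e^{23})&(16,10,4,-2,-8)&20\\\hline
\end{array}\]

\subsection*{3. Proof of the classification}

Let $(M,g)$ be simply-connected, homogeneous and locally conformally Einstein. Write $M=G/K$, where $G$ is the identity component of the isometry group, so that $K$ is compact and connected. We begin with a version of the reduction in \cite{PW}.

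\st{3.1 Lemma} Either $g$ is of type (i) or (ii), or there is a function $f$ on $M$ such that $df$ is non-zero and $G$-invariant, and $e^{2f}g$ is Ricci-flat.

\pf Let $S$ be the Schouten tensor, so that $\Ric=(n-1)S+(\tr S)g$. By \cite{BEG}, the metric $\sigma^{-2}g$ is Einstein if and only if
\[ \nabla d\sigma+\sigma S+\rho g=0,\qquad d\rho=S(\nabla\sigma,\cdot)\]
for some function $\rho$. These equations say that $(\sigma,d\sigma,\rho)$ is parallel for the tractor connection on $\R\oplus T^*M\oplus\R$. This connection preserves the Lorentzian form $2\sigma\rho+|d\sigma|^2$, and null solutions give Ricci-flat metrics. Since $M$ is analytic and simply-connected, local solutions extend to $M$. They form a non-zero $G$-module $\mathcal V$.

If the form is degenerate on $\mathcal V$, its kernel is an invariant null line. The corresponding $\sigma$ is nowhere zero, and $f=-\log|\sigma|$ has invariant differential. If $df=0$, then $g$ is Einstein.

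Otherwise, choose an orthonormal basis $(\sigma_a,d\sigma_a,\rho_a)$ of $\mathcal V$, with signs $\eps_a$. The functions $b=\sum\eps_a\sigma_a^2$ and $c=\sum\eps_a\sigma_a\rho_a$ are invariant, hence constant. Differentiating them gives $\sum\eps_a\sigma_ad\sigma_a=0=\sum\eps_a\rho_ad\sigma_a$. So the orthogonal projection onto $\mathcal V$ preserves both $T^*M$ and $\R\oplus\R$. Its first block is $T=\sum\eps_ad\sigma_a\otimes d\sigma_a$, and the same identities give
\[ \nabla T=0,\qquad T=bS+cg.\]
Its second block is a non-zero projection of trace $2c$.

If this block has rank 2, then $b=0$ and $T=g$, so the tractor connection is flat and $g$ is conformally flat. By \cite{Tak}, $M$ is then a space form, the product of a space form with a line, or a product of space forms with opposite curvatures. These are of type (i) or (ii).

If it has rank 1, then $b\ne0$ and $c=\frac12$. The projection $T$ splits $M$ as $M_1^k\times M_2^l$, with $S=(g_1-g_2)/2b$ and $\dim\mathcal V=k+1$. The functions $\sigma_a$ map $M_1$ locally isometrically to the quadric $\sum\eps_ax_a^2=b$, which has curvature $1/b$. The formula for $S$ gives $\Ric=-(l-1)b^{-1}I$ on $M_2$. So $g$ is of type (ii), or of type (i) if $kl=0$.\qed

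Conversely, in type (ii) any linear function on the quadric is a solution $\sigma$. Types (iii) and (iv) are conformally Ricci-flat by \S2. It remains to treat the second alternative in {\bf3.1}.

Scale $g$ so that $|df|=1$, and put $t=e^f$ and $\tilde g=t^2g$. There is a homomorphism $\chi\colon G\to\R$ with $f(\gamma x)=f(x)+\chi(\gamma)$. The gradient flow of $f$ identifies $M$ with $\R\times\Sigma$, where $\Sigma=f^{-1}(0)$, and $\tilde g=dt^2+h_t$. The hypersurface $\Sigma$ is simply-connected, and homogeneous under $\ker\chi$, whose Lie algebra we denote by $\g_0$. We may assume that it contains the base point $o$.

Choose $\xi\in\g$ commuting with $\fk$ and inducing $\nabla f$ at $o$. Let $D$ be the endomorphism of $T_o\Sigma=\g_0/\fk$ induced by $\ad\xi$. The gradient flow is $\gamma K\mapsto\gamma\exp(s\xi)K$, so $h_t(x,x)=|t^{I-D}x|^2$ at $o$. Let $p$ be the symmetric part of $I-D$, and put $P=\tr p$. Then $H=P/t$, and (2.1) gives
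\[ \Ric_\Sigma+\tfrac12[D,D^{\mathsf T}]=(P-1)p,\qquad\tr p^2=P,\qquad\scal_\Sigma=P(P-1).\tag{3.2}\]

Let $a_1,\dots,a_n$ be the real parts of the eigenvalues of $D$; we call them the \textit{weights}. Putting $D$ in triangular form in a unitary basis shows that
\[ \textstyle\sum(1-a_i)=P=\tr p^2\ge\sum(1-a_i)^2,\tag{3.3}\]
with equality only if $D$ is normal.

Let $\mathfrak r$ be the radical of $\g$, and put $\n=[\g,\mathfrak r]$. This is a nilpotent ideal contained in $\g_0$, and $\g/\n$ is reductive. Also $\n\cap\fk=0$: if $x$ lies in both, then $\ad x$ is nilpotent and semisimple, so $x$ is central and acts trivially on $M$. Put $d=\dim\g_0/(\fk+\n)$. Since $\g/\n$ is unimodular, the $d$ weights on this quotient have sum zero. Hence (3.3) gives
\[ P\ge d+\sum_{\text{weights on }\n}(1-a_i)^2.\tag{3.4}\]

\st{3.5 Lemma} If $d=0$, then $g$ is hyperbolic, or of type (iii) or (iv).

\pf Here $\Sigma$ is the simply-connected group $N$ with a left-invariant metric, and $D$ is a derivation of its bracket $\mu$. As in the theory of Einstein solvmanifolds \cite{Heb}, take the inner product of (3.2) with $[D,D^{\mathsf T}]$. By (2.3),
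\[ \tfrac14|D^{\mathsf T}\!\cdot\mu|^2+\tfrac12\big|[D,D^{\mathsf T}]\big|^2=0.\]
So $D$ is normal and $I-p$ is a derivation, and $\tilde g$ has the form (1.1). If $\n$ is abelian, then $P=0$ or $P=1$, giving hyperbolic space or type (iii). Otherwise {\bf2.5} gives type (iv).\qed

\st{3.6 Proposition} If $d\ge1$, then $D$ is normal and every weight is 0 or 1.

\pf If $P=d$, this follows from equality in (3.3) and (3.4). If $d=1$, then adding one vector to $\n$ gives a solvable subalgebra complementary to $\fk$ in $\g_0$. So $\Sigma$ is a solvable Lie group, and $\scal_\Sigma\le0$ by \cite[Theorem 3.1]{Mil}. Thus $P\le1$, and again $P=d$. We may therefore assume that $P>d\ge2$.

The operator $\cL=t^2\Delta_{\tilde g}$ is elliptic and $G$-invariant, with
\[ \cL f=P-1,\qquad\cL\,t^b=b(b+P-1)t^b.\]
Suppose that $u$ is a non-constant $\tilde g$-harmonic map from $M$ to a Euclidean space, and that $t^{-b}|du|_{\tilde g}$ attains its maximum. By the Bochner formula and Kato's inequality, $|du|_{\tilde g}$ is subharmonic where it is non-zero. At the maximum point a positive multiple of $t^b$ touches it from above. Consequently
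\[ b\ge0\quad\text{or}\quad b\le1-P.\tag{3.7}\]
In particular $b\ne-1$. In other words, a harmonic function for which $|du|_g$ attains its maximum is constant. We apply these facts three times.

\textit{Step 1: $\g/\mathfrak r$ is compact.} Suppose not. Take an Iwasawa decomposition $\bar N\bar A\bar K$ of its adjoint group, with $\bar K$ containing the image of $K$. Let $Q\subset G$ be the preimage of $\bar N\bar A$; it acts cocompactly on $M$. A non-zero homomorphism $\bar A\to\R$, applied to the $\bar A$-component, defines a function $\theta$ on $M$ whose differential is $Q$-invariant.

The operator $1-\cL$ is invertible from $C^{2,\alpha}(M)$ to $C^\alpha(M)$, by the maximum principle and Schauder estimates. Its inverse is a compact operator on the $Q$-invariant functions in $C^\alpha(M)$. Hence $\cL$ has index zero on $Q$-invariant functions. By the maximum principle, its kernel there consists of the constants and its image does not contain 1. So $\cL\theta=\cL w+c$ for some $Q$-invariant function $w$ and constant $c$.

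The function $u=\theta-w-cf/(P-1)$ is harmonic and $du$ is $Q$-invariant, so $u$ is constant. But a Levi subgroup contains a one-parameter subgroup lying over $\bar A$ along which $\theta$ varies while $w$ and $f$ do not. This is a contradiction.

\textit{Step 2: a character $\g\to\R$ that vanishes on $\fk$ is a multiple of $\chi$.} Such a character defines an invariant exact form $d\theta$ on $M$. Then $\cL\theta$ is constant, so $\theta-cf$ is harmonic for a suitable $c$. Its differential is invariant, so it is constant.

\textit{Step 3: a non-zero weight $a$ on $\n/[\n,\n]$ satisfies $a\ge1$.} By Step 1, $\g/\n$ is the sum of a compact semisimple algebra and its centre. Decomposing the complexification of $\n/[\n,\n]$ into generalized eigenspaces of the centre, we find an irreducible quotient $W$ on which the eigenvalues of $\xi$ have real part $a$. The centre acts on $W$ by scalars, and the semisimple part preserves a Hermitian norm. By Step 2, each $\gamma\in G$ multiplies this norm by $e^{a\chi(\gamma)}$.

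Since a central element acts by a non-zero scalar, $H^2(\g/\n,W)=0$. Hence the projection $\n\to W$ extends to a 1-cocycle on $\g$. This defines an affine action on $W$ of the universal cover of $G$, in which $\n$ acts by non-trivial translations. The element $\xi$ has a unique fixed point, and $\fk$ also fixes it because $[\xi,\fk]=0$. So there is a map $u_0\colon M\to W$ equivariant for the affine action.

The maps $M\to W$ that are equivariant for the \textit{linear} action form a finite-dimensional space. This space is preserved by $\cL$ and contains $\cL u_0$. Either it contains a non-zero harmonic map $u$, or it contains a map $\phi$ such that $u=u_0+\phi$ is harmonic. In both cases $u$ is non-constant, and $|du|_{\tilde g}$ is a constant multiple of $t^{a-1}$. By (3.7), either $a\ge1$ or $1-a\ge P-1$. The latter is impossible, because $(1-a)^2\le P-2$ by (3.4). This completes Step 3.

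The weights on $\n$ are sums of weights on $\n/[\n,\n]$, and the remaining weights vanish by Step 1. Thus $a_i(1-a_i)\le0$ for all $i$. But (3.3) says that $\sum a_i(1-a_i)\ge0$. So equality holds throughout.\qed

\st{3.8 Corollary} If $d\ge1$, then $g$ is of type (ii).

\pf By {\bf3.6}, $p$ is an orthogonal projection of rank $P\ge1$, and $\Ric_\Sigma=(P-1)p\ge0$. The splitting theorem and homogeneity give $\Sigma=E\times\R^j$, with $E$ compact and simply-connected.

The eigenvalues of $\ad\xi$ with real part 1 determine an abelian ideal $\mathfrak a$ of $\g$, whose Killing fields span $\ker p$ at each point of $\Sigma$. Their components along $E$ form an abelian ideal in a transitive algebra of Killing fields of $E$. That algebra is compact, so these components are central in it and have constant length. They lie in the kernel of $\Ric$, so they are parallel by Bochner's formula, and hence zero. Thus $\ker p\subseteq T\R^j$.

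If $P>1$, then $\ker p=\ker\Ric_\Sigma=T\R^j$. If $P=1$, then $E$ is a point. The orbits of $\mathfrak a$ then foliate $\R^n$ by equidistant hypersurfaces, which have no focal points and so are parallel hyperplanes.

In either case $\Sigma=M_2\times\R^{n-P}$, where $p$ is the projection to the first factor and $M_2$ has $\Ric=(P-1)I$. Since $D$ is normal,
\[ g=(df^2+e^{-2f}|dx|^2)+g_{M_2}.\]
This is type (ii), with $\kappa=-1$ and $l=P$.\qed

This completes the proof of {\bf1.5}.

\subsection*{4. Ricci-flat ends}

\noindent\textbf{Examples.} Let $\n$ be admissible, and let $\lambda$ be the unit bracket found in {\bf2.5}. Let $V'\subset V$ be the eigenspace of $\Phi(\lambda)$ containing $\lambda$; its eigenvalue is $B(\n)>1$. The orthogonal complement of $\gl_n\cdot\lambda$ is preserved by $\Phi(\lambda)$, with eigenvalues at most 1 by {\bf2.4}(i). Hence $V'\subseteq\gl_n\cdot\lambda$. Comparing eigenvalues, we see that the orbit of $\lambda$ under the centralizer of $p$ is open in $V'$.

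As $V'$ is a coordinate subspace, this orbit contains a rational bracket. By Malcev's criterion, $N$ has a lattice $\Gamma$. The metric (1.1) on $[1,\infty)\times\Gamma\backslash N$ has curvature of norm proportional to $t^{-2}$, and is asymptotic to a half-line because every $p_i<1$. Its volume grows with order $1+P=2-\frac2{m+2}$.

Flat cylinders give order 1, and torus quotients of Kasner metrics with all $p_i<1$ give order 2. So all the values in {\bf1.6} occur.

\bigbreak\noindent\textbf{Solutions on a half-line.} Next we allow the metric on $N$ to depend on $t$ in an arbitrary way.

\st{4.1 Proposition} Let $dt^2+h_t$ be a Ricci-flat metric on $(0,\infty)\times N$, where $N$ is nilpotent and each $h_t$ is left-invariant. Put $w=\sqrt{\det h_t}$. Then there is a number $P$ such that
\[ tH\le P\ \text{ for all }t>0,\qquad\lim_{t\to\infty}\frac{\log w}{\log t}=P.\]
Either $P\in\{0,1\}$, or $\n$ is admissible of index $m$ and $P=m/(m+2)$.

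\pf By (2.1), $|L|^2-H^2=-\scal\ge0$, so $H'\le-H^2$. A negative value of $H$ would lead to blow-up in finite time, so $H\ge0$. If $H$ vanishes somewhere, then $L$ and $\scal$ vanish from then on. In that case $\n$ is abelian and $L\equiv0$, and we take $P=0$.

Otherwise $(1/H)'\ge1$. Hence $tH\le1$, and $w=O(t)$ as $t\to\infty$. The variable $\tau$ defined by $d\tau=dt/w$ therefore tends to infinity; a dot will denote $d/d\tau$. Work in an orthonormal frame with $e_i'=-Le_i$, in which the bracket $\mu$ satisfies $\mu'=L\cdot\mu$. Put
\[ K=wL,\qquad k=\tr K=w',\qquad\nu=w\mu,\qquad s=\tfrac14|\nu|^2.\]
Then (2.1) gives
\[ \dot K=\tfrac14\Phi(\nu),\qquad\dot\nu=K\cdot\nu+k\nu,\qquad\dot k=-s,\qquad s=|K|^2-k^2.\tag{4.2}\]
Since $k>0$, the function $s$ is integrable at infinity. Since $|\dot K|\le Cs$, the matrix $K$ converges, and then $s\to0$. If $\lim k>0$, then $w$ grows linearly and we take $P=1$.

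Suppose that $k\to0$. Then $\n$ is not abelian, $K\to0$, and integration gives $|K|\le Ck$. It follows that $1/H\le Ct$ and $|\mu|\le C/t$ for $t\ge1$. We show that $P=1/B$ has the required properties, where $B=B(\n)$.

Give the symmetric space of inner products on $\n$ the metric for which the curve $h_t$ has speed $|L|$. The function $\log|\mu|$ on this space is convex, because $|\mu|^2$ is a sum of exponentials along each geodesic. Its gradient has length $\sqrt F$. Applying convexity at a point where $F<B+\delta$, we obtain
\[ \log t-C\le-\log|\mu(t)|\le\sqrt{B+\delta}\int_1^t|L|+C_\delta.\]
On the other hand, since $|L|^2=-H'$,
\[ \Big(\int_1^t|L|\Big)^2\le\int_1^t\frac{|L|^2}H\int_1^tH\le(\log t+C)(\log w+C).\]
Therefore $\liminf\log w/\log t\ge1/B$. As $w=O(t)$, the number $b=B-1$ is non-negative.

Next, $(\log s)^{\textstyle\cdot}=2\langle K\cdot\nu,\nu\rangle/|\nu|^2+2k$. When we differentiate again, the terms involving $\dot\nu$ have non-negative sum, by the Cauchy--Schwarz inequality. So (4.2) gives
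\[ (\log s)^{\textstyle\cdot\cdot}\ge2(F(\nu)-1)s\ge2bs.\]
In particular $\log s$ is convex and tends to $-\infty$, so $\dot s\le0$. The function $z=\dot s/s+2bk$ is non-decreasing and $k\to0$, so $z\le0$. Thus $s-bk^2$, whose derivative is $sz$, is non-increasing with limit zero. It follows that
\[ (1/H)'=1+s/k^2\ge B,\]
whence $tH\le1/B$. Since $H=(\log w)'$, this also gives the limit. Finally, either $B=1$, or {\bf2.5} and (2.8) apply.\qed

\bigbreak\noindent\textbf{Limits at infinity.} Let $X$ be as in {\bf1.6}, and put $A(R)=\vol\{R\le r\le2R\}$. We use the local description of collapse due to Fukaya \cite[\S3]{Fuk}; see also \cite{CFG} and \cite[\S5]{Lo1}. Suppose that a sequence of metrics has uniform bounds on the curvature and its derivatives on balls of a fixed radius. After passing to a subsequence, their pull-backs by the exponential map to smaller balls converge smoothly. The local fundamental pseudogroups converge to a closed pseudogroup of isometries of the limit. Its Lie algebra is nilpotent, and its orbit space is the Gromov--Hausdorff limit of the balls.

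\st{4.3 Lemma} Every sequence $R_j\to\infty$ has a subsequence for which
\[ \frac{A(TR_j)}{A(R_j)}\longrightarrow U(T)=\int_T^{2T}\!w\,dt\Big/\!\int_1^2w\,dt\]
locally uniformly in $T>0$, where $w$ comes from a metric as in {\bf4.1} with $\dim N=n$.

\pf Rescale distances by $1/R_j$, put $r_j=r/R_j$, and fix a ray from $o$. On each annulus $a\le r_j\le b$ with $a>0$, the curvature is uniformly bounded. So are its derivatives, by elliptic regularity. The annulus lies within distance $o(1)$ of the ray.

Apply Fukaya's description to a chain of overlapping balls along the ray, and take a diagonal subsequence. In each limit, $r_j$ converges to a function $t$, which is the quotient map onto an open interval. The tangent cone of the orbit space at any point is the quotient of a normal space by a compact group. As this cone is a line, the orbits are hypersurfaces.

If a Killing field $x$ in the nilpotent algebra vanishes at a point, then $\ad x$ is semisimple, so $x$ is central. It then vanishes along a hypersurface, and so is zero. Each limit is therefore locally of the form $dt^2+h_t$, with $h_t$ left-invariant on a nilpotent group $N$. The identifications on overlaps respect $t$ and the Lie algebra. So the limits continue one another to give a solution of (2.1) on $(0,\infty)\times N$.

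Push the volume measure forward by $r_j$, and normalize it so that $[1,2]$ has mass 1. Volume comparison for overlapping balls along the ray shows that these measures are uniformly bounded on compact subsets of $(0,\infty)$. Let $\eta$ be a weak limit.

Mollify $r_j$ in exponential coordinates, at a scale tending to zero slowly enough. This gives smooth functions $\rho_j$ for which
\[ \rho_j-r_j,\qquad|\nabla\rho_j|-1,\qquad\Delta\rho_j-H(r_j)\]
tend to zero uniformly on each annulus. For $\phi\in C_c^\infty(0,\infty)$, the divergence theorem applied to $\phi(\rho_j)\nabla\rho_j$ gives $\int(\phi'+H\phi)\,d\eta=0$ in the limit. So $\eta$ is a multiple of $w\,dt$, and the lemma follows.\qed

\bigbreak\noindent\textbf{Volume growth.} We can now finish the proof of {\bf1.6}. By {\bf4.1}, each limit $U$ has an \textit{order} $1+P$, which belongs to the finite set described in the theorem and satisfies
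\[ U(2)\le2^{1+P},\qquad\lim_{T\to\infty}\frac{\log U(T)}{\log T}=1+P.\tag{4.4}\]
Let $\beta$ be the largest order that arises from $X$. By {\bf4.3}, the ratio $A(TR)/A(R)$ is bounded above and away from zero when $R$ is large and $T$ lies in a compact set. Also $\limsup A(2R)/A(R)\le2^\beta$. Hence $\limsup\log A(R)/\log R\le\beta$.

Choose $q<\beta$ larger than every smaller order. Call $R$ \textit{good} if $A(2R)>2^qA(R)$. If $U$ has order $\beta$, then $2^{-iq}U(2^i)\to\infty$, so there is some $T\ge2$ with
\[ U(T)>T^q,\qquad U(2T)>2^qU(T).\tag{4.5}\]
In particular, there are arbitrarily large good radii.

Any limit taken along good radii has $U(2)\ge2^q$. By (4.4) it has order $\beta$, so it satisfies (4.5). We deduce that there is a constant $T_0$ with the following property: for every sufficiently large good $R$, there is $T\in[2,T_0]$ such that $TR$ is good and $A(TR)>T^qA(R)$. Indeed, a sequence of good radii $R_j\to\infty$ for which this failed with $T_0=j$ would have a limit violating (4.5).

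Iterating this property gives $\liminf\log A(R)/\log R\ge q$. Letting $q\to\beta$, we obtain $A(R)=R^{\beta+o(1)}$. Since $\beta\ge1$, summing over dyadic annuli gives $\vol\{r\le R\}=R^{\beta+o(1)}$.\qed

\end{document}
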